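\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\be}{\mathbf e}
\newcommand{\un}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\def\d{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
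\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Products of DR cycles and Lax representations]{Products of double ramification cycles, Lax representations, and integrable hierarchies in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double ramification (DR) hierarchy of an arbitrary partial cohomological field theory (CohFT) has a Lax representation, in which the commutator is replaced by a Poisson operator built from a product of two DR cycles. For the trivial CohFT this operator is the Moyal bracket, and the representation is the Schr\"odinger Lax pair of KdV. Products of $k$ DR cycles give formal integrable hierarchies in $k$ space dimensions, for every $k$. In the scalar case we compute their coefficients by a closed sum over trees, show that they are not Miura trivial, and reduce their Hamiltonians at a nondegenerate critical point to those of a one-dimensional Schr\"odinger operator.
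\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The double ramification (DR) hierarchy \cite{Bur15,BDGR18} is a system of commuting Hamiltonian PDEs attached to a partial cohomological field theory (CohFT). In a number of cases it has been recognized as a classical hierarchy with a Lax operator. The trivial CohFT gives KdV \cite{Bur15}, and the projective line gives the extended Toda hierarchy \cite{BR16}. Partial CohFTs of infinite rank lead to systems in two space dimensions. Buryak and Rossi \cite{BR21} obtained the noncommutative KdV hierarchy from the theta class, and Buryak, Rossi and Zvonkine \cite{BRZ} obtained the KP hierarchy from the cycles of residueless meromorphic differentials (see also \cite{Toda26} for the 2D Toda hierarchy). In \cite{BR21,BRZ} the Lax operator is supplied from outside: one computes some integrals and then applies a uniqueness theorem. Two questions remain. Is there a Lax representation that comes from the moduli space of curves itself and exists for every partial CohFT? And does the moduli space produce integrable systems in more than two space dimensions? We answer both using products of several DR cycles.\\

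In Section~\ref{section:products} we integrate any polynomial in psi classes and boundary divisors against $\lambda_g\DR_g(a)\DR_g(b)$. The answer is a sum over trivalent trees drawn in the plane (Theorem~\ref{theorem:trees}). It gives all descendant integrals of $\lambda_g$ against two or more DR cycles. For two cycles, the three-point integral was found in \cite{BR21} (compare \cite{Bou19}), and the case of psi classes at one point of ramification zero was treated in \cite{BR21,KSU23}. We know of no earlier closed formula for three or more cycles.\\

In Section~\ref{section:hierarchy} we attach to a partial CohFT a hierarchy in $k$ space variables, which for $k=1$ is the DR hierarchy. Commutativity of the flows follows by the argument of \cite{Bur15}. The new structure is a Poisson operator $P$ for each pair of space variables, having all the Hamiltonians as Casimirs (Theorem~\ref{theorem:Poisson}). It deforms, to all orders, a two-dimensional bracket of hydrodynamic type in the sense of \cite{DN84}; see \cite{Cas17} for the deformation theory of such brackets. For the trivial CohFT and $k=2$ it is the Moyal bracket, which underlies the Lax equations of both KdV and KP.\\

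The main result, Theorem~\ref{theorem:main}, is proved in Section~\ref{section:Lax}. After adding one variable $y$, every flow of the hierarchy takes the form
$$
\frac{\d L}{\d t}=P_L(B),\qquad L=\frac{y^2}{2}\un+u,
$$
where $B$ is a polynomial in $y$ whose coefficients are explicit intersection numbers. The Casimirs of $P$ restrict on $L$ to the Hamiltonians of the hierarchy. Neither semisimplicity nor homogeneity is assumed. In particular, the theorem applies to the full DR hierarchy of residueless differentials, of which \cite{BRZ} identified a reduction.\\

Section~\ref{section:scalar} treats the trivial CohFT. In each dimension $k$ we obtain a hierarchy with first equation
$$
\frac{\d u}{\d t}=\frac{\d}{\d x_1}\left(\frac{u^2}{2}+\frac{k+1}{24}\,\eps^2\det\Hess u+O(\eps^4)\right).
$$
No Miura transformation removes its dispersion. Near a nondegenerate critical point of~$u$, its Hamiltonians agree with those of a Schr\"odinger operator on the line (Theorem~\ref{theorem:Morse}).\\

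Two limitations should be stated. All the equations are formal series in $\eps$. Also, $P$ is in general nonlinear in $L$, so our Lax equation says that the flows are tangent to the symplectic leaves of $P$. We do not claim that it is a commutator of linear operators for every CohFT, and we do not identify the full hierarchy of \cite{BRZ} with a system of pseudo-differential Lax equations.\\

\noindent{\bf Notation and conventions.}
\begin{itemize}
\item Cohomology is taken with complex coefficients, and $[n]:=\{1,\ldots,n\}$.
\item The standard basis of $\mbC^n$ is $\be_1,\ldots,\be_n$, and $\mbC^n_0$ is the hyperplane of vectors with zero sum.
\item For numbers or vectors $a_1,\ldots,a_n$ and $I\subset[n]$, we put $a_I:=\sum_{i\in I}a_i$.
\item For $p,p'\in\mbC^2$, the determinant with columns $p,p'$ is written $p\wedge p'$.
\end{itemize}

\section{Products of double ramification cycles}\label{section:products}

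\subsection{The theta class}

Let $\delta^I_h=\delta^{[n]\setminus I}_{g-h}\in H^2(\oM_{g,n})$ be the divisor of curves with a node separating a component of genus $h$ carrying the markings $I$. It is zero if one of the two sides is unstable. For $a,b\in\mbC^n_0$ put
\begin{equation}\label{eq:theta}
\Theta(a;b):=\frac12\sum_{i=1}^na_ib_i\psi_i-\frac14\sum_{h=0}^g\sum_{I\subset[n]}a_Ib_I\delta^I_h,\qquad \Theta(a):=\Theta(a;a).
\end{equation}
We use the following facts, for which see \cite{Hai13} and \cite[Section~2]{BR21}.
\begin{itemize}
\item[(a)] If $a_n=0$, then $\Theta(a)$ is the pullback of $\Theta(a_1,\ldots,a_{n-1})$ under the forgetful map.
\item[(b)] The pullback of $\Theta(a)$ under the gluing map onto $\delta^I_h$ is the sum of the theta classes of the two factors. The entries at the node are $-a_I$ on the side of $I$ and $a_I$ on the other side.
\item[(c)] We have $\lambda_g\Theta(a)^{g+1}=0$, and $\lambda_g\DR_g(a)=\lambda_g\Theta(a)^g/g!$ for integer $a$. In particular, $\Theta(a)=0$ in genus $0$.
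\end{itemize}

\begin{definition}
Let $p=(p_1,\ldots,p_n)$ be vectors in $\mbC^k$ with zero sum, and let $a^j\in\mbC^n_0$ be the list of their $j$-th coordinates. Put
$$
Z_g(p):=\lambda_g\prod_{j=1}^k\frac{\Theta(a^j)^g}{g!}\in H^{2(k+1)g}(\oM_{g,n}).
$$
\end{definition}

This class is polynomial in $p$, and it equals $\lambda_g\DR_g(a^1)\cdots\DR_g(a^k)$ for integer $p$. For $k=2$ and $n=3$, \cite[Theorem~2.1]{BR21} states that
\begin{equation}\label{eq:three points}
\int_{\oM_{g,3}}Z_g(p)=\frac{(p_1\wedge p_2)^{2g}}{2^{2g}(2g+1)!}.
\end{equation}

\begin{lemma}\label{lemma:Z}
{\ }
\begin{enumerate}
\item $Z_g(p)\,\Theta(a^j;\sigma)=0$ for all $j\in[k]$ and $\sigma\in\mbC^n_0$.
\item $Z_g(p)$ is invariant under the action of $\SL_k$ on $p$.
\item $Z_g(p)$ is a pullback under the forgetful map if $p_n=0$. On $\delta^I_h$ it restricts to the product of the classes $Z_h$ and $Z_{g-h}$, with vectors $-p_I$ and $p_I$ at the node.
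\item If $k\ge2$, $g\ge 1$ and $n\le2$, then $Z_g(p)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), differentiate $\lambda_g\Theta(a^j+t\sigma)^{g+1}=0$ at $t=0$. By (1), the class $Z_g(p)$ does not change when $a^l$ is replaced by $a^l+ta^j$ with $l\ne j$, which gives (2). Part (3) follows from (a), (b), (c) and the splitting of $\lambda_g$. In (4) all the $\Theta(a^j)$ are multiples of one theta class, and $kg>g$.
\end{proof}

\subsection{Forgetting marked points}

The next lemma is a version of the $\mathfrak{sl}_2$-action on the cohomology of a Jacobian (compare \cite{Pol07} and \cite[Section~5]{BDGR18}).

\begin{lemma}\label{lemma:forget}
Let $\pi\colon\oM_{g,n+m}\to\oM_{g,n}$ forget the last $m$ points. Let $b\in\mbC^n_0$ and $r\in[n]$, and put $b(s):=(b,0,\ldots,0)+\sum_{i=1}^ms_i(\be_{n+i}-\be_r)$. Then, modulo $s_1^3,\ldots,s_m^3$,
$$
\pi_*\frac{\Theta(b(s))^g}{g!}=m!\,s_1^2\cdots s_m^2\,\frac{\Theta(b)^{g-m}}{(g-m)!},
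$$
where the right-hand side is zero for $m>g$.
\end{lemma}
\begin{proof}
Consider first one forgotten point, and put $\sigma:=\be_{n+1}-\be_r$. Then $\Theta(b(s))=\pi^*\Theta(b)+sE+s^2\Theta(\sigma)$, where
$$
E=2\Theta(b;\sigma)=-b_r\psi_r-\sum b_I\delta^I_h,\qquad 2\Theta(\sigma)=\psi_r+\psi_{n+1}-\sum\delta^I_h.
$$
Here $b_{n+1}=0$, and the sums run over all $h$ and all $I$ containing $n+1$ but not $r$. The classes $\psi_r$, $\psi_{n+1}$ and $S_i:=\delta_0^{\{i,n+1\}}$ have degrees $1$, $2g-2+n$ and $1$ on the fibers of $\pi$. The other divisors have degree $0$. Hence $\pi_*E=0$ and $\pi_*\Theta(\sigma)=g$.

By (b), we have $\pi_*(ES_i)=2\Theta(b;\be_i-\be_r)$, which vanishes for $i=r$. Since $\psi_r=\pi^*\psi_r+S_r$, we get $\pi_*(E\psi_r)=0$. On any other divisor $\delta^I_h$ in the sum, $E$ restricts to a class of the same form on the factor containing $n+1$, plus a class from the other factor. So $\pi_*(E\delta^I_h)=0$. Therefore
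$$
\pi_*(E^2)=-2\sum_ib_i\Theta(b;\be_i-\be_r)=-2\Theta(b).
$$
It follows that, modulo $s^3$, the pushforward of $\Theta(b(s))^j/j!$ is $(g-j+1)s^2\,\Theta(b)^{j-1}/(j-1)!$ for $j\geq 1$, and zero for $j=0$. Now forget the $m$ points one at a time, starting from $j=g$.
\end{proof}

\subsection{A sum over trees}

Let $k=2$ and $n\ge3$. Assume that $p_I\wedge p_J\ne0$ whenever $I,J$ are disjoint nonempty sets with $I\cup J\ne[n]$. This is a generic condition, and the integrals we compute are polynomials in $p$.

Let $\cT_{g,n}$ be the set of trivalent trees with leaves labeled by $[n]$ and with a genus $g_v\ge0$ at each inner vertex, such that $\sum g_v=g$. An inner vertex $v$ divides the leaves into three sets $A,B,C$. We put
$$
m(T):=\prod_v\frac{(p_A\wedge p_B)^{2g_v}}{2^{2g_v}(2g_v+1)!}.
$$
Each of the $n-3$ inner edges $e$ of $T$ determines a divisor $\delta_e=\delta^I_h$ with $2\le|I|\le n-2$.

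We draw $T$ in the plane as follows. Let $\cQ$ be the vector space of tuples $q=(q_1,\ldots,q_n)$ of points of $\mbC^2$ such that the numbers $\mu_i:=q_i\wedge p_i$ have zero sum. Put the leaf $i$ at $q_i$. To an edge separating $I$ from its complement assign the line $\{\xi\in\mbC^2\mid\xi\wedge p_I=\mu_I\}$. The equations of the three lines at an inner vertex $v$ add up to zero, so these lines meet at a unique point $q_v$. If an edge $e$ has ends $v,v'$, and $I$ is the set of leaves on the side of $v$, define its \emph{length} $\ell_e$ by
\begin{equation}\label{eq:length}
q_v-q_{v'}=\ell_e\,p_I.
\end{equation}
We write $\ell_i$ for the length of the edge ending at the leaf $i$.

The lengths are linear functions on $\cQ$, and they are linearly independent. Indeed, given arbitrary lengths, define the points by \eqref{eq:length}. Then $\xi\wedge p_I$ takes the same value at both ends of each edge, and it follows that the resulting $q$ lies in $\cQ$ and has the given lengths.

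Let $F$ be a polynomial in the symbols $\psi_i$ and $\delta^I_h$. Denote by $F_T$ its value when $\psi_i\mapsto-\ell_i$, $\delta_e\mapsto\ell_e$ for the inner edges $e$ of $T$, and all other divisors are sent to $0$.

\begin{theorem}\label{theorem:trees}
If $F$ is homogeneous of degree $n-3$ and $q\in\cQ$ is generic, then
\begin{equation}\label{eq:trees}
\int_{\oM_{g,n}}Z_g(p)\,F=\sum_{T\in\cT_{g,n}}\frac{m(T)\,F_T}{\prod_{e\ \mathrm{inner}}\ell_e}.
\end{equation}
\end{theorem}

The proof follows the pattern of localization formulas for Stanley--Reisner rings \cite{Bri97}. The identity \eqref{eq:sine} used in it is the one responsible for the invariance of refined tropical counts \cite{IM13}.

\begin{proof}
Denote the right-hand side by $\Phi(F)$, for $F$ of any degree. By Lemma~\ref{lemma:Z}(3),(4), a divisor $\delta^I_h$ with at most one marking on one of its sides annihilates $Z_g(p)$. It is also sent to zero for every $T$. So we discard these divisors.\\

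{\it Step 1: $\Phi(F)=0$ if $F$ is homogeneous of degree less than $n-3$.} The function $\Phi(F)$ on $\cQ$ is rational and homogeneous of negative degree, with at most simple poles along hyperplanes. It suffices to show that the residues cancel.

Let $e$ be an inner edge with branches $A,B$ at one end and $C,D$ at the other, and write $w_{AB}:=p_A\wedge p_B$. Take the wedge product of \eqref{eq:length} with $p_C$ and use $w_{BC}p_A+w_{CA}p_B+w_{AB}p_C=0$. This gives
$$
\ell_e=-\frac{\Delta}{w_{AB}w_{CD}},\qquad\Delta:=w_{BC}\mu_A+w_{CA}\mu_B+w_{AB}\mu_C.
$$
Group the pairs $(T,e)$ according to the tree obtained by contracting $e$. This tree has one four-valent vertex, say of genus $g'$. Within a group, $\Delta$ is the same. On the hyperplane $\Delta=0$ the four lines at that vertex are concurrent, so $F_T$ and the remaining lengths are also the same. The residue of the group is therefore a multiple of the homogeneous part of degree $2g'+2$ in the $w$'s of
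\begin{equation}\label{eq:sine}
[w_{AB}][w_{CD}]+[w_{BC}][w_{AD}]+[w_{CA}][w_{BD}],\qquad[w]:=2\sinh(w/2).
\end{equation}
With $\alpha=w_{AB}$, $\beta=w_{BC}$, $\gamma=w_{CA}$, this expression is $[\alpha][\beta-\gamma]+[\beta][\gamma-\alpha]+[\gamma][\alpha-\beta]=0$.\\

{\it Step 2: relations respected by both sides.} For $\sigma\in\mbC^n_0$ consider the $\mbC^2$-valued linear form
$$
R_\sigma:=\sum\sigma_Ip_I\,\delta^I_h-\sum_i\sigma_ip_i\,\psi_i,
$$
where each divisor is counted once. It annihilates $Z_g(p)$ by Lemma~\ref{lemma:Z}(1). By \eqref{eq:length},
\begin{equation}\label{eq:R}
(R_\sigma)_T=\sum_e\sigma_I(q_v-q_{v'})=\sum_i\sigma_iq_i,
\end{equation}
because the contributions of each inner vertex cancel. This does not depend on $T$. By Step~1, both sides of \eqref{eq:trees} vanish on multiples of the components of $R_\sigma$.

Next, take a monomial whose divisors are not among the edges of any one tree in $\cT_{g,n}$. Then $\Phi$ vanishes on it. The intersection of these divisors is either empty or consists of strata whose dual trees have a two-valent vertex, necessarily of positive genus. By Lemma~\ref{lemma:Z}(3),(4), the left-hand side vanishes too.\\

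{\it Step 3: reduction to trivalent strata.} Suppose $F=\prod_{e\ \mathrm{inner}}\delta_e$ for some $T$. This is the class of the stratum of $T$, and both sides equal $m(T)$ by \eqref{eq:three points}. We show that such monomials span the polynomials of degree $n-3$ modulo the relations of Step~2.

Fix $T$. The components of the forms $R_\sigma$, restricted to the variables $\psi_i$ and $\delta_e$ with $e$ an inner edge of $T$, span all linear forms in these variables. Indeed, suppose that they all vanish on some collection of lengths. By \eqref{eq:R}, the corresponding points $q_i$ coincide. Then all the lines pass through this point, and all the lengths are zero.

Now let $M$ be a monomial whose divisors are edges of $T$, and suppose that it contains a psi class or a repeated divisor. Modulo the $R_\sigma$, this factor is a linear combination of divisors that are not edges of $T$. Substituting, we express $M$ through monomials containing more distinct divisors. The process stops at products of $n-3$ distinct divisors.
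\end{proof}

Each further DR cycle is a polynomial in divisors by (c), so we obtain the following.

\begin{corollary}\label{corollary:trees}
Let $k\ge2$, $n\geq 3$ and $\sum d_i+(k-2)g=n-3$. Form $m(T)$ and the lengths from $a^1$ and $a^2$. Then
$$
\int_{\oM_{g,n}}Z_g(p)\prod_i\psi_i^{d_i}=\sum_{T\in\cT_{g,n}}\frac{m(T)\prod_i(-\ell_i)^{d_i}}{\prod_{e\ \mathrm{inner}}\ell_e}\prod_{j=3}^k\frac1{g!}\Big(-\frac12\sum_e\ell_e\,(a^j_{I_e})^2\Big)^g,
$$
where the last sum runs over all edges of $T$, and $I_e$ is either side of $e$.
\end{corollary}

\begin{example}\label{example:genus one}
In genus $1$ there is a direct computation. By Lemma~\ref{lemma:Z}(2), the integral of $Z_1(p)$ over $\oM_{1,k+1}$ has the form $C_k\det(p_1,\ldots,p_k)^2$. Take $p_k=(0,\ldots,0,s)$ and let $p_1,\ldots,p_{k-1}$ have last coordinate zero. Lemma~\ref{lemma:forget} then gives $C_k=C_{k-1}$. Hence $C_k=\int_{\oM_{1,1}}\lambda_1=\frac1{24}$.
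\end{example}

\section{The DR hierarchy in several space variables}\label{section:hierarchy}

\subsection{The Hamiltonians}

Let $V$ be a vector space with a basis $e_\alpha$, a nondegenerate symmetric form $\eta$ and a vector $\un$. A \emph{partial CohFT} \cite{LRZ15} is a system of $S_n$-equivariant linear maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$ with two properties. First, inserting $\un$ is the pullback under the forgetful map, and $c_{0,3}(\,\cdot\otimes\cdot\otimes\un)=\eta$. Second, the pullback of $c_{g,n}$ to $\delta^I_h$ is the contraction by $\eta^{-1}$ of the classes on the two factors.

As in \cite{BRZ}, we allow a countable basis. In that case we assume that fixing all arguments of $c_{g,n}$ but one leaves finitely many nonzero values, and that $\eta$ has an inverse with the same property. Each coefficient of each identity below is then a finite sum.

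Let $u=\sum u^\alpha e_\alpha$ be a function of $x=(x_1,\ldots,x_k)$, and write $\d_j:=\d/\d x_j$. A \emph{differential polynomial} is a formal series in $\eps$, the $u^\alpha$ and their derivatives, in which each power of $\eps$ comes with a bounded number of derivatives. A \emph{local functional} $\int(\cdot)\,dx$ is a differential polynomial modulo constants and total derivatives. We also use $V$-valued test functions $f,f_1,f_2,\ldots$, regarded as further dependent variables.

Suppose that we are given classes $\omega_{g,n}(p)\in H^*(\oM_{g,m+n})$, polynomial in $p$ and symmetric in the last $n$ points. They define the functional
\begin{equation}\label{eq:symbol}
\sum_{2g-2+m+n>0}\frac{\eps^{2g}}{n!}\int\left(\int_{\oM_{g,m+n}}\omega_{g,n}(p)\,Z_g(p)\,c_{g,m+n}(f_1\otimes\cdots\otimes f_m\otimes u^{\otimes n})\right)dx,
\end{equation}
where $p_i$ acts on the $i$-th argument as $(\d_1,\ldots,\d_k)$. This is well defined because $\sum p_i$ acts as a total derivative. We call $\omega$ a \emph{symbol} of \eqref{eq:symbol}. A symbol that annihilates $Z_g(p)$ gives the zero functional.

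We say that a $V$-valued expression $A$ has symbol $\omega$ if $\int\eta(A,f)\,dx$ does, and we call the point carrying $f$ the \emph{output}. Two rules will be used throughout.
\begin{itemize}
\item The derivative $\d_jA$ has symbol $a^j_I\,\omega$, where $I$ is the set of all points except the output.
\item Substituting $A$ for a test function in a functional with symbol $\omega'$ gives the symbol $\sum\gl_*(\omega\otimes\omega')$. Here $\gl$ glues the output to the point of that test function, and the sum runs over the distributions of the genus and of the points carrying $u$.
\end{itemize}
The second rule follows from Lemma~\ref{lemma:Z}(3) and the splitting property of $c_{g,n}$.

Denote by $\langle\tau_{d_1}f_1,\ldots,\tau_{d_m}f_m\rangle$ the functional with symbol $\psi_1^{d_1}\cdots\psi_m^{d_m}$. For $d\ge0$, define the densities $g_{\alpha,d}$ and the differential operators $G_d$ by
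$$
\langle\tau_d(\varphi e_\alpha)\rangle=\int\varphi\,g_{\alpha,d}\,dx,\qquad\langle\tau_df_1,\tau_0f_2\rangle=\int\eta(G_d(f_1),f_2)\,dx,
$$
where $\varphi$ is a scalar test function. Thus $G_d(e_\alpha)$ is the variational gradient of the Hamiltonian $\og_{\alpha,d}:=\int g_{\alpha,d}\,dx$. We also put $g_{\alpha,-1}:=\eta(e_\alpha,u)$, $g_{\alpha,-2}:=\eta(e_\alpha,\un)$, and
$$
g_\alpha(z):=\sum_{d\ge-2}g_{\alpha,d}\,z^{-d-2}.
$$

\begin{definition}
The \emph{DR hierarchy in $k$ space variables} is the system
\begin{equation}\label{eq:hierarchy}
\frac{\d u}{\d t^\alpha_d}=\d_1G_d(e_\alpha),\qquad d\ge0.
\end{equation}
\end{definition}

For $k=1$ this is the DR hierarchy, with the normalization of \cite{BRZ}. By Lemma~\ref{lemma:Z}(2), the densities are invariant under linear changes of $x$ of determinant one.

\subsection{A Poisson operator}

Taking $\sigma=\be_1-\be_2$ in Lemma~\ref{lemma:Z}(1), we find that modulo the annihilator of $Z_g(p)$
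\begin{equation}\label{eq:BSSZ}
a^j_1\psi_1-a^j_2\psi_2=\sum_h\sum_{I\ni1,\,I\not\ni2}a^j_I\,\delta^I_h.
\end{equation}
This is the compact type form of a relation from \cite{BSSZ15}. Multiplying by $\psi_1^{d_1}\psi_2^{d_2}$, we get
\begin{equation}\label{eq:basic}
\langle\tau_{d_1+1}\d_jf_1,\tau_{d_2}f_2\rangle-\langle\tau_{d_1}f_1,\tau_{d_2+1}\d_jf_2\rangle=\int\eta\big(\d_jG_{d_1}(f_1),G_{d_2}(f_2)\big)\,dx.
\end{equation}
For $j\ne l$ define the operator
\begin{equation}\label{eq:P}
P^{jl}:=\d_j\circ G_0\circ\d_l-\d_l\circ G_0\circ\d_j.
\end{equation}
Its leading term is $P^{jl}f=\d_ju\bullet\d_lf-\d_lu\bullet\d_jf+O(\eps^2)$, where $\bullet$ is the quantum product at $u$.

\begin{theorem}\label{theorem:Poisson}
For every partial CohFT and every $k\geq 1$ the following statements hold.
\begin{enumerate}
\item The Hamiltonians $\og_{\alpha,d}$ are in involution for each of the constant Poisson operators $\d_1,\ldots,\d_k$. In particular, the flows \eqref{eq:hierarchy} commute.
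\item Each $P^{jl}$ is a Poisson operator.
\item Each $\og_{\alpha,d}$ is a Casimir of each $P^{jl}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is \eqref{eq:basic} with constant $f_1,f_2$.

For (3), write $P:=P^{jl}$, integrate by parts, and apply \eqref{eq:basic} with $f_1=e_\alpha$:
$$
\int\eta(G_d(e_\alpha),Pf)\,dx=\langle\tau_de_\alpha,\tau_1\d_j\d_lf\rangle-\langle\tau_de_\alpha,\tau_1\d_l\d_jf\rangle=0.
$$
The case $d=-1$ holds because $Pf$ is a divergence.

In the proof of (2), let $p_i$ stand for the projection $(a^j_i,a^l_i)\in\mbC^2$. The functional $\int\eta(f_1,Pf_2)\,dx$ has symbol $-p_1\wedge p_2$, so $P$ is skew-adjoint. The Jacobi identity is equivalent to the vanishing of the cyclic sum, over $f_1,f_2,f_3$, of the derivative of this functional along $Pf_3$ \cite[Section~7.1]{Olv93}. That derivative has symbol
$$
-(p_1\wedge p_2)\sum_h\sum_{I\cap[3]=\{3\}}(p_I\wedge p_3)\,\delta^I_h.
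$$
Put
$$
\rho_1:=(p_2\wedge p_3)\,p_1,\qquad\rho_2:=(p_3\wedge p_1)\,p_2,\qquad\rho_3:=(p_1\wedge p_2)\,p_3,
$$
and $\rho_i:=0$ for $i>3$. Then $\sum\rho_i=0$. A divisor that separates one of the points $1,2,3$ from the other two occurs exactly once in the cyclic sum, with coefficient $\rho_I\wedge p_I$. The remaining divisors do not occur and have $\rho_I=0$. Moreover, $\rho_i\wedge p_i=0$ for all $i$. By \eqref{eq:theta}, the cyclic sum therefore has symbol
$$
2\Theta(a^j;\rho^l)-2\Theta(a^l;\rho^j),
$$
where $\rho^j,\rho^l$ are the two coordinate lists of $\rho$. It annihilates $Z_g(p)$ by Lemma~\ref{lemma:Z}(1).
\end{proof}

\begin{example}\label{example:Moyal}
Take the trivial CohFT, $c_{g,n}=1$, and $k=2$, with coordinates $x,y$. For dimension reasons only three-point integrals contribute to $G_0$. So \eqref{eq:three points} gives
$$
P^{12}f=\frac{u*f-f*u}{\eps},\qquad u*f:=u\exp\Big(\frac\eps2\big(\overleftarrow{\d_x}\overrightarrow{\d_y}-\overleftarrow{\d_y}\overrightarrow{\d_x}\big)\Big)f.
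$$
This is the Moyal bracket. On symbols $u=y+\sum_{i\ge1}u_iy^{-i}$ it is the commutator that defines the KP hierarchy (see, e.g., \cite{Str95}).
\end{example}

\section{The Lax representation}\label{section:Lax}

\subsection{The main result}

Fix $k\ge1$ and add one more variable $y=x_{k+1}$. Superscripts $(k)$ and $(k+1)$ will indicate the number of variables when needed. Put
$$
L:=\frac{y^2}{2}\un+u(x_1,\ldots,x_k).
$$
Let $P_L$ be the operator $P^{1,k+1}$ of the theory in $k+1$ variables, evaluated at $L$. The substitution makes sense in power series in $y$: in genus $g$ there are only $2g$ derivatives in $y$, so all but finitely many factors $y^2/2$ contribute positive powers of $y$.

Consider the class
\begin{equation}\label{eq:small theta}
\theta:=\Theta(\be_1-\be_2)=\frac12\Big(\psi_1+\psi_2-\sum_h\sum_{I\ni1,\,I\not\ni2}\delta^I_h\Big).
\end{equation}
Let $f$ be a polynomial in $y$ whose coefficients are $V$-valued functions of $x_1,\ldots,x_k$. For $d\ge0$, define $\tG_d(f)$ in the theory with $k$ variables by the symbol
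$$
\psi_1^d\,e^{\theta\d_y^2},
$$
where the point $1$ carries $f$, the point $2$ is the output, and $\d_y$ acts on $f$. Put $\tG_{-1}(f):=f$. The operators $\tG_d$ commute with $\d_y$ and do not raise the degree in $y$. If $d\geq 0$ and $f$ does not depend on $y$, then $\tG_d(f)=G_d(f)$. Finally, put
\begin{equation}\label{eq:B}
B_{\alpha,d}:=\sum_{i=0}^d\tG_{d-1-i}\left(\frac{y^{2i+1}}{(2i+1)!!}\,e_\alpha\right).
\end{equation}
This is an odd polynomial in $y$ with leading term $y^{2d+1}e_\alpha/(2d+1)!!$.

\begin{theorem}\label{theorem:main}
For every partial CohFT and every $k\ge1$, the DR hierarchy \eqref{eq:hierarchy} is equivalent to the system
\begin{equation}\label{eq:Lax}
\frac{\d L}{\d t^\alpha_d}=P_L(B_{\alpha,d}).
\end{equation}
The densities of the Casimirs of $P^{1,k+1}$ restrict to the Hamiltonian densities of the hierarchy:
\begin{equation}\label{eq:restriction}
g^{(k+1)}_\alpha(z)\big|_L=e^{y^2/2z}\,g^{(k)}_\alpha(z).
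\end{equation}
\end{theorem}

We prove the theorem in three steps.

\subsubsection{Step 1 of the proof: the Poisson operator at $L$}

\begin{lemma}\label{lemma:PL}
For $f$ polynomial in $y$ we have
$$
P_L(f)=\d_1\tG_0(\d_yf)-\tG_0(\d_1\d_yf)-y\,\d_1f.
$$
\end{lemma}
\begin{proof}
Consider the terms of $G^{(k+1)}_0(f)|_L$ of genus $g$ with $n$ insertions of $u$ and $m$ insertions of $\frac{y^2}2\un$. Suppose first that $(g,n+2)$ is stable, and let $\pi$ forget the $m$ points. The CohFT class, $\lambda_g$, and the first $k$ theta classes are pullbacks under $\pi$.

The last theta class is $\Theta(b(s))$ in the notation of Lemma~\ref{lemma:forget}. Here $r=2$ and $b=b_1(\be_1-\be_2)$, where $b_1$ acts on $f$ as $\d_y$ and $s_i$ acts as $\d_y$ on the $i$-th factor $y^2/2$. On these factors $s_i^2$ gives $1$ and $s_i^3$ gives $0$. Summing over $m$ with weights $1/m!$, we get
$$
\sum_{m=0}^g\frac{(b_1^2\theta)^{g-m}}{(g-m)!}.
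$$
This can be replaced by $e^{\theta\d_y^2}$, since $\lambda_g\theta^{g+1}=0$.

In the remaining case $g=n=0$, only $m=1$ contributes, and it gives $\frac{y^2}2f$. Hence $G^{(k+1)}_0|_L=\frac{y^2}2+\tG_0$. Substituting into \eqref{eq:P} proves the lemma.
\end{proof}

\subsubsection{Step 2 of the proof: the Lax equations}

\begin{lemma}\label{lemma:recursion}
For $f\in V[y]$ with constant coefficients and $d\ge-1$,
$$
P_L\big(\tG_d(f)\big)=\d_1\Big(\tG_{d+1}(\d_yf)-\tG_d(yf)\Big).
$$
\end{lemma}
\begin{proof}
For $d=-1$ this is Lemma~\ref{lemma:PL}. Let $d\ge0$. Write $a:=a^1$ and $f':=\d_yf$. Since $f$ does not depend on $x_1$, we have $a_1=0$, and the total derivative $\d_1$ multiplies symbols by $-a_2$.

By (b), on a divisor separating the points $1$ and $2$ the class $\theta$ restricts to the sum of the corresponding classes on the two factors. Thus $e^{\theta\d_y^2}$ splits as a product. In the sums below, $h$ is arbitrary and $I$ contains $1$ but not $2$. The three terms of Lemma~\ref{lemma:PL} have the following symbols:
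\begin{align*}
\d_1\tG_0(\tG_d(f')):&\quad-a_2\Big(\sum\delta^I_h\Big)\psi_1^de^{\theta\d_y^2}f'=-a_2(\psi_1+\psi_2-2\theta)\,\psi_1^de^{\theta\d_y^2}f',\\
\tG_0(\d_1\tG_d(f')):&\quad\Big(\sum a_I\delta^I_h\Big)\psi_1^de^{\theta\d_y^2}f'=-a_2\psi_2\,\psi_1^de^{\theta\d_y^2}f',\\
y\,\d_1\tG_d(f):&\quad-a_2\psi_1^d\,y\,e^{\theta\d_y^2}f=-a_2\psi_1^de^{\theta\d_y^2}(yf-2\theta f').
\end{align*}
The first line uses \eqref{eq:small theta}, and the second uses \eqref{eq:BSSZ}. The third uses $e^{\theta\d_y^2}\circ y=(y+2\theta\d_y)\circ e^{\theta\d_y^2}$. Subtracting the last two lines from the first leaves $-a_2\psi_1^de^{\theta\d_y^2}(\psi_1f'-yf)$, as required.
\end{proof}

The polynomials $\phi_i:=y^{2i+1}/(2i+1)!!$ satisfy $\phi_0'=1$ and $\phi_i'=y\phi_{i-1}$ for $i\geq1$. So when we apply Lemma~\ref{lemma:recursion} to \eqref{eq:B}, the sum telescopes:
$$
P_L(B_{\alpha,d})=\d_1\Big(\tG_d(e_\alpha)-y\phi_de_\alpha\Big)=\d_1G_d(e_\alpha).
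$$
This proves that \eqref{eq:Lax} is equivalent to \eqref{eq:hierarchy}.

\subsubsection{Step 3 of the proof: the Casimirs}

Let $d\ge0$. Consider the terms of $g^{(k+1)}_{\alpha,d}|_L$ of genus $g$ with $n$ insertions of $u$ and $m$ insertions of $\frac{y^2}2\un$. Suppose that $(g,n+1)$ is stable, and let $\pi$ forget the $m$ points. We have $\psi_1-\pi^*\psi_1=\sum_J\delta_0^{\{1\}\cup J}$, where $J$ runs over the nonempty sets of forgotten points. Hence
$$
\psi_1^d=\pi^*\psi_1^d+\sum_J\delta_0^{\{1\}\cup J}\sum_{i=1}^d\psi_1^{i-1}\pi^*\psi_1^{d-i}.
$$
The rational component of $\delta_0^{\{1\}\cup J}$ contributes $\int_{\oM_{0,|J|+2}}\psi_1^{i-1}=\delta_{i,|J|}$, and the factors $y^2/2$ on it are not differentiated. The remaining forgotten points contribute the factor $1$ in total, by Lemma~\ref{lemma:forget} with $b=0$. The stable terms therefore add up to
$$
\sum_{i=0}^d\frac{(y^2/2)^i}{i!}\,g^{(k)}_{\alpha,d-i}.
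$$
The unstable cases $(g,n)=(0,1)$ and $(0,0)$ supply the terms with $i=d+1$ and $i=d+2$. The cases $d=-1,-2$ are clear from the definitions. This proves \eqref{eq:restriction} and completes the proof of Theorem~\ref{theorem:main}.\qed

\begin{example}
Take the trivial CohFT and $k=1$. By Example~\ref{example:Moyal}, equation \eqref{eq:Lax} reads $\eps\,\d L/\d t_d=L*B_d-B_d*L$. Weyl quantization, $y\mapsto-\eps\d_x$, turns $L$ into the Schr\"odinger operator $\frac{\eps^2}2\d_x^2+u$ and $B_d$ into a differential operator of order $2d+1$. For instance, $B_1=\frac{y^3}3+uy$ gives $u_t=uu_x+\frac{\eps^2}{12}u_{xxx}$. So the Lax pair of KdV is here a consequence of the relation $\lambda_g\Theta^{g+1}=0$ and formula \eqref{eq:three points}.
\end{example}

\section{The scalar hierarchy in any dimension}\label{section:scalar}

From now on the CohFT is trivial, and we omit the index $\alpha$. For $k\ge2$, all coefficients of the densities and of the operators $P^{jl}$ are given by Corollary~\ref{corollary:trees}. A dimension count shows that the genus $g$ part of $g_d$ is homogeneous of degree $d+2+(k-2)g$ in $u$, and that the genus $g$ part of $G_0$ is homogeneous of degree $1+(k-2)g$. Both contain $2kg$ derivatives.

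\subsection{The first flow}

\begin{proposition}\label{proposition:first flow}
For every $k\ge1$ we have
\begin{equation}\label{eq:first flow}
\frac{\d u}{\d t_1}=\d_1\left(\frac{u^2}2+\frac{k+1}{24}\,\eps^2\det\Hess u+O(\eps^4)\right).
\end{equation}
No Miura transformation $u=w+\sum_{i\ge1}\eps^iA_i(w)$, with differential polynomials $A_i$, relates this equation to the Hopf equation $\d w/\d t_1=w\,\d_1w$.
\end{proposition}
\begin{proof}
Applied to $k$ copies of $u$, the polynomial $\det(p_1,\ldots,p_k)^2$ gives $k!\det\Hess u$. The dilaton equation and Example~\ref{example:genus one} then give
$$
\og_1=\int\left(\frac{u^3}6+\frac{\eps^2}{24}\,u\det\Hess u+O(\eps^4)\right)dx.
$$
Since the genus $1$ symbol is symmetric in all $k+1$ points, \eqref{eq:first flow} follows.

Suppose that a transformation exists. Then $A_1$ is a symmetry of the Hopf equation. Composing with the flow of $-\eps A_1$, we may assume that $A_1=0$. Writing $A:=A_2$ and $A'$ for its linearization, we get at order $\eps^2$
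$$
\frac{k+1}{24}\,\d_1\det\Hess w=A'(w\,\d_1w)-\d_1(wA).
$$
Linearize this identity at $w_0=\frac12(x_2^2+\dots+x_k^2)$, along functions of the form $e^{sx_1}\varphi(x_2,\ldots,x_k)$. The operator $A'$ becomes a differential operator $A_s$ in $x_2,\ldots,x_k$, polynomial in $s$, and we obtain
$$
\frac{k+1}{24}\,s^2=[A_s,w_0]-A(w_0).
$$
The coefficient of $s^2$ expresses a nonzero constant as a commutator with $w_0$. But if an operator has Weyl symbol $\chi(x,\xi)$, then its commutator with $w_0$ has Weyl symbol $\sum_{j\geq 2} x_j\,\d\chi/\d\xi_j$. This vanishes at $x=0$, a contradiction.
\end{proof}

\subsection{The Hamiltonians at a critical point}

For $k\ge3$ the operators $P^{jl}$ are nonlinear in $u$. We now show that the Hamiltonians are nevertheless governed by a linear operator near a nondegenerate critical point.

The string equation gives $\d g_d/\d u=g_{d-1}$. Hence
$$
g(z)=e^{u/z}\gamma(z),
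$$
where each coefficient of $\gamma(z)$ in $\eps$ is a polynomial in $z^{-1}$ and the derivatives of $u$.

Assign weight $1$ to each $x_j$, and weight $2$ to $\eps$ and $z$. Fix $Q=\frac12(\beta x_1^2+x_2^2+\dots+x_k^2)$ with $\beta\ne0$, and consider series
\begin{equation}\label{eq:Morse}
u=Q+(\text{terms of weight}\ge3)\in\mbC[[x,\eps^2]].
\end{equation}
Any germ at a nondegenerate critical point takes this form after subtracting a constant and making an affine change of coordinates of determinant one. By the dimension count above, all terms of $\gamma(z)$ then have nonnegative weight.

Let $\mathsf E$ be the formal Gaussian mean with respect to $e^{Q/z}dx$, normalized by $\mathsf E(1)=1$. It preserves weights and vanishes on $e^{-Q/z}\d_j(e^{Q/z}F)$ for every series $F$. Put
$$
\Tr_k(u):=\mathsf E\big(e^{-Q/z}g(z)\big).
$$
Up to normalization, this is the stationary phase expansion of the generating series $\int g(z)\,dx$ of the Hamiltonians. For $k=1$ it is formed from the KdV Hamiltonians, that is, from the heat invariants of the operator $\frac{\eps^2}2\d_1^2+u$.

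\begin{theorem}\label{theorem:Morse}
For every $k\ge2$ and every $u$ of the form \eqref{eq:Morse}, there is a series
$$
v=\tfrac\beta2x_1^2+(\text{terms of weight}\ge3)\in\mbC[[x_1^2,\eps^2]]
$$
such that $\Tr_k(u)=\Tr_1(v)$.
\end{theorem}

At $\eps=0$ this reduces to a formal version of the isochore Morse lemma of Colin de Verdi\`ere and Vey \cite{CV79}.

\begin{proof}
If $u=v+\frac12(x_2^2+\dots+x_k^2)$, the statement follows by applying \eqref{eq:restriction} $k-1$ times. We bring a general $u$ to this form without changing $\Tr_k(u)$.

Let $f_{jl}\in\mbC[x,\eps^2]$ be homogeneous of weight $N\ge3$, and consider the equation
\begin{equation}\label{eq:gauge}
\frac{du}{dt}=\sum_{j<l}P^{jl}f_{jl}.
\end{equation}
By the dimension count, the part of weight $N'$ of the right-hand side vanishes for $N'<N$. It involves only the terms of $u$ of weight at most $N'-N+2<N'$. So \eqref{eq:gauge} can be integrated weight by weight. At $t=1$ the series $u$ changes by $\sum P^{jl}|_Q\,f_{jl}$ plus terms of higher weight. Here $P^{jl}|_Q=X_{jl}+O(\eps^2)$ with $X_{jl}:=(\d_jQ)\d_l-(\d_lQ)\d_j$.

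The flow \eqref{eq:gauge} preserves $\Tr_k$. Indeed, at each order in $\eps$, the derivative of $g(z)$ along $P^{jl}f$ is $e^{u/z}$ times a polynomial expression that is linear in $f$. Integrating by parts in $f$, we write it as a divergence of expressions of the same kind plus a term $fR$, where $R$ does not involve $f$. By Theorem~\ref{theorem:Poisson}(3), we have $\int fR\,dx=0$ for all $f$, so $R=0$. The divergence does not contribute to $\Tr_k$.

The vector fields $X_{jl}$ span the Lie algebra $\mathfrak{so}(Q)$, whose polynomial invariants are the polynomials in $Q$. So in homogeneous polynomials of degree $m$ their images span everything if $m$ is odd, and the kernel of $\mathsf E$ if $m$ is even. In the even case $\mathsf E(x_1^m)\ne0$. Thus every homogeneous polynomial of degree $m$ has the form $\sum X_{jl}f_{jl}$ plus, for even $m$, a multiple of $x_1^m$.

By induction on the weight, and within each weight on the power of $\eps$, the flows \eqref{eq:gauge} therefore remove all terms of $u-Q$ except those of the form $\eps^{2i}x_1^{2m}$. The process converges in the weight filtration. A change of $u$ in weights at least $N$ changes $\Tr_k(u)$ only in weights at least $N-2$, so the limit has the same value of $\Tr_k$.
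\end{proof}

\end{document}
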